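\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathscr W}
\newcommand{\LL}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A characterization of $\LL^{q,p}$-quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62; Secondary 46E35, 30C75}
\keywords{Quasidisk, integrable distortion, reflection, Sobolev extension, cusp.}

\begin{abstract}
We characterize the Jordan domains that can be taken onto a disk by a homeomorphism of the plane whose distortion is $q$-integrable inside and $p$-integrable outside. Iwaniec, Onninen and Zhu did this for power cusps. In general, these are exactly the domains with a reflection of finite energy, and exactly the homogeneous Sobolev $\big(\frac{2q}{q-1},\frac{2p}{p+1}\big)$-extension domains. Explicit criteria follow for cusps of general profile and for $\LL^1$-quasidisks.
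\end{abstract}
\maketitle

\section{Introduction and Overview}
A quasidisk can be recognized without producing the map that flattens its boundary. It is enough to find a quasiconformal reflection \cite{Ah2,Ku}, or to know that functions with finite Dirichlet integral extend across the boundary \cite{VGL,Jo}. We show that both tests have exact counterparts when the distortion is only integrable.

Throughout, $\X\subset\C$ is a bounded Jordan domain, $\Gamma=\partial\X$ and $\X^*=\widehat\C\setminus\overline\X$. On $\X^*$ and $\widehat\C$, lengths, areas and derivatives refer to the spherical metric. On bounded sets we use the comparable Euclidean metric.

\subsection{Mappings of finite distortion}
A sense-preserving planar homeomorphism $f\in\W^{1,1}_{\rm loc}$ has \emph{finite distortion} if $|Df|^2\le KJ_f$ almost everywhere for some finite measurable $K\ge1$. The least such function is denoted by $K_f$.

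\begin{definition}
Let $1\le p,q\le\infty$. We call $\X$ an \emph{$\LL^{q,p}$-quasidisk} if some homeomorphism $f\colon\C\to\C$ of finite distortion takes $\X$ onto the unit disk $\D$ and satisfies
\[K_f\in\LL^q(\X),\qquad K_f\in\LL^p(\B(0,R)\setminus\overline\X)\quad\text{for all }R>0.\]
\end{definition}
For $p=q$ these are the \emph{$\LL^p$-quasidisks} of Iwaniec, Onninen and Zhu \cite{IOZ}. We shall use the exponents
\[p^+=\frac{2p}{p-1}\in[2,\infty],\qquad p^-=\frac{2p}{p+1}\in[1,2],\qquad \frac1s=\frac1{2p}+\frac1{2q}.\]
Thus $p^+$ and $p^-$ are H\"older conjugate, and $1/p^++1/q^++1/s=1$.

\subsection{Cusps}
Let $\psi\colon[0,1]\to[0,\infty)$ be nondecreasing and Lipschitz, and vanish exactly at $0$. We say that $\X$ has an \emph{inward cusp of profile $\psi$} if near the origin it is the complement of $\{x+iy: x\ge0,\ |y|\le\psi(x)\}$, and near every other boundary point it is a Lipschitz domain. The main theorem of \cite{IOZ} treats the disk with a cusp of profile $t^\beta$: it is an $\LL^{q,p}$-quasidisk precisely when
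\[\beta<\beta_{\rm cr}=\frac{pq+2p+q}{pq-q}.\]
The first consequence of our main result removes the restriction to powers.

\begin{theorem}\label{thm:cusp}
Let $1\le p,q\le\infty$, not both infinite, and let $\X$ have an inward cusp of profile $\psi$. Then $\X$ is an $\LL^{q,p}$-quasidisk if and only if
\begin{equation}\label{eq:cusp}
\int_0^1\Big(\frac t{\psi(t)}\Big)^{\theta}\,t\dd t<\infty,\qquad\text{where }\ \theta=\frac s{p^+}=\frac{q(p-1)}{p+q}.
\end{equation}
\end{theorem}
Since $\beta_{\rm cr}=1+2/\theta$, this contains the theorem of \cite{IOZ}. At the critical power, a profile $t^{\beta_{\rm cr}}\log^\lambda(1/t)$ can be flattened exactly when $\lambda\theta>1$.

\subsection{$\LL^1$-quasidisks}
Jordan domains with rectifiable boundary are $\LL^1$-quasidisks \cite{IOZ}, and it was suggested there that this class might involve no geometric restriction. There is a restriction, and it can be written down.

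A \emph{chord} of $\X$ is a component of the intersection of $\X$ with a horizontal or vertical line. To integrate with respect to $\mathrm d\gamma$ means to sum over the chords on a line, integrate over the parallel lines, and add the results for the two directions. Let $d^*(\gamma)$ be the infimum of the lengths of the crosscuts of $\X^*$ that join the endpoints of the chord $\gamma$.

\begin{theorem}\label{thm:one}
A bounded Jordan domain is an $\LL^1$-quasidisk if and only if $\int d^*(\gamma)\dd\gamma<\infty$.
\end{theorem}
For example, $\{0<x<1,\ -2<y<x\sin(x^{-2})\}$ is not an $\LL^1$-quasidisk. Its $n$-th hump has height comparable to $n^{-1/2}$, and the horizontal chords of that hump contribute at least $c/n$ to the integral.

\subsection{Boundary values}
For a Jordan domain $\Omega$, let $\A^r(\Omega)$ consist of the real functions $u\in C(\overline\Omega)\cap\W^{1,1}_{\rm loc}(\Omega)$ with $\nabla u\in\LL^r(\Omega)$. For a continuous function $w$ on $\partial\D$, let $\E(w)$ be the Dirichlet integral of its harmonic extension. On the way to the main result we solve the one-sided problem.

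\begin{theorem}\label{thm:trace}
Let $\Omega$ be a bounded Jordan domain, $\varphi\colon\partial\D\to\partial\Omega$ a sense-preserving homeomorphism, and $1\le p\le\infty$. Then $\varphi^{-1}$ extends to a homeomorphism $f\colon\overline\Omega\to\overline\D$ of finite distortion in $\Omega$ with $K_f\in\LL^p(\Omega)$ if and only if, for some constant $C$,
\begin{equation}\label{eq:trace}
\E(u\circ\varphi)\le C\|\nabla u\|^2_{\LL^{p^+}(\Omega)}\qquad\text{for all }u\in\A^{p^+}(\Omega).
\end{equation}
\end{theorem}
The case $p=\infty$ is due to Beurling and Ahlfors \cite{BA}. For $p=1$ there are criteria of Douglas type \cite{AIMO,KOX}, and at this endpoint our proof uses the one of Koski, Onninen and Xu \cite{KOX}.

\subsection{The main result}
We call $\Omega\subset\widehat\C$ an \emph{$(r_1,r_2)$-extension domain} if every $u\in\W^{1,1}_{\rm loc}(\Omega)$ with $\nabla u\in\LL^{r_1}(\Omega)$ has an extension $U\in\W^{1,r_2}(\widehat\C)$ with $\|\nabla U\|_{r_2}\le C\|\nabla u\|_{r_1}$. This is the homogeneous notion: only gradients are compared.

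\begin{theorem}[Main Theorem]\label{thm:main}
Let $\X$ be any bounded Jordan domain, and let $1\le p,q\le\infty$, not both infinite. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\X$ is an $\LL^{q,p}$-quasidisk.
\item There is a homeomorphism $g\colon\overline\X\to\overline{\X^*}$ of class $\W^{1,1}_{\rm loc}(\X)$ which fixes $\Gamma$ pointwise and satisfies
\[|Dg|\le k\,|J_g|^{1/p^+}\quad\text{a.e., for some }k\in\LL^s(\X).\]
For $p=1$ this reads $|Dg|\le k$.
\item $\X^*$ is a $(p^+,q^-)$-extension domain.
\item $\X$ is a $(q^+,p^-)$-extension domain.
\item There is a constant $\Lambda$ such that
\[\Big|\int_\Gamma u\dd v\Big|\le\Lambda\,\|\nabla u\|_{\LL^{p^+}(\X^*)}\|\nabla v\|_{\LL^{q^+}(\X)}\]
whenever $u\in\A^{p^+}(\X^*)$ and $v\in\A^{q^+}(\X)$ have bounded variation on $\Gamma$.
\end{enumerate}
\end{theorem}

The omitted pair $p=q=\infty$ is the classical case. Nothing is assumed about $\Gamma$, not even that it has zero area.

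The necessity of (b)--(d) was essentially known. For $p=q$, condition (b) asks that $|Dg|^p/|J_g|^{(p-1)/2}$ be integrable, which is the reflection estimate of \cite{IOZ}. Luo and Ntalampekos \cite{LN} applied the reflection method to parabolic basins. Zhu \cite{Zh} proved that (a) implies (c) and (d) when $p,q>1$. Together with the extension theorems for cusps of Maz'ya and Poborchi \cite{MP}, this gave a second proof of the nonexistence part of \cite{IOZ}. Extension operators induced by reflections are studied in \cite{GU}. The new content of Theorem \ref{thm:main} is that each of these necessary conditions is sufficient.

The equivalence of (b), (c) and (d) is a counterpart, for unequal exponents on opposite sides of $2$, of two results on $\W^{1,r}$-extension domains: the duality theorem of Koskela, Rajala and Zhang \cite{KRZ} and the reflection theorem of Koskela, Pankka and Zhang \cite{KPZ}. Our conditions are analytic. We reduce them to explicit geometric ones only in the settings of Theorems \ref{thm:cusp} and \ref{thm:one}.

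To prove that (e) implies (a), we map both sides of $\Gamma$ onto $\D$ with least mean distortion, requiring the two maps to agree at finitely many points. The Lagrange multiplier is a quadratic differential, as in Ahlfors' proof of Teichm\"uller's theorem \cite{Ah1} and its development by Martin and Yao \cite{MY}. Testing distortion against foliations is also the idea behind \cite{Ke,Th}. The two foliations of the differential need not be orientable. We show that their leaves can nevertheless be given signs so that a fixed proportion of the intersections survives cancellation. This produces test functions for (e), and hence a bound independent of the chosen points. It then remains to keep the limit from degenerating.

\section{Preliminaries}
A planar Sobolev homeomorphism $g$ is differentiable almost everywhere and satisfies the area inequality $\int_E\eta(g)|J_g|\le\int_{g(E)}\eta$ for Borel $\eta\ge0$. If $g\in\W^{1,2}_{\rm loc}$, it maps null sets to null sets. These facts and the next lemma can be found in \cite{HK}.

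\begin{lemma}\label{lem:inverse}
If a planar homeomorphism $f$ has finite distortion, then so does $h=f^{-1}$. If moreover $K_f\in\LL^1_{\rm loc}$, then $h\in\W^{1,2}_{\rm loc}$ and $\int_{f(E)}|Dh|^2=\int_EK_f$ for every Borel set $E$.
\end{lemma}

Suppose that $K_f\in\LL^p(G)$ on a bounded open set $G$. The chain rule and H\"older's inequality give
\begin{align}
\|\nabla(u\circ h)\|_{\LL^2(f(G))}&\le\|K_f\|_{\LL^p(G)}^{1/2}\|\nabla u\|_{\LL^{p^+}(G)},\label{eq:comp1}\\
\|\nabla(V\circ f)\|_{\LL^{p^-}(G)}&\le\|K_f\|_{\LL^p(G)}^{1/2}\|\nabla V\|_{\LL^2(f(G))}\label{eq:comp2}
\end{align}
for smooth $u$ and $V$. By approximation, the compositions are Sobolev functions and obey these bounds whenever the right-hand sides are finite.

\begin{lemma}\label{lem:lsc}
Let homeomorphisms $f_n\colon\Omega\to\D$ of finite distortion converge uniformly to a homeomorphism $f$, where $\Omega$ is bounded. If $K_{f_n}\rightharpoonup k$ in $\LL^r(\Omega)$ for some $1<r<\infty$, then $f$ has finite distortion and $K_f\le k$.
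\end{lemma}
\begin{proof}
By \eqref{eq:comp2}, $Df_n\rightharpoonup Df$ in $\LL^{r^-}$. For a disk $B\Subset\Omega$,
\[\Big(\int_B|Df|\Big)^2\le\liminf_{n\to\infty}|f_n(B)|\int_BK_{f_n}\le|f(\overline B)|\int_Bk.\]
Divide by $|B|^2$ and shrink $B$ to a Lebesgue point at which $f$ is differentiable.
\end{proof}

Fix three positively ordered points on $\Gamma$. A map between $\partial\D$ and $\Gamma$ is \emph{normalized} if it makes them correspond to $1,i,-1$. A \emph{monotone parametrization} of $\Gamma$ is a uniform limit of sense-preserving homeomorphisms $\partial\D\to\Gamma$. We recall a standard fact from the Plateau problem \cite{Co}.

\begin{lemma}\label{lem:courant}
The functional $\E$ is M\"obius invariant and lower semicontinuous under uniform convergence. The normalized monotone parametrizations of $\Gamma$ with $\E(\varphi)\le C$ form a compact set.
\end{lemma}

By the Meyers--Serrin construction, a function in $\A^r(\Omega)$, $1\le r\le\infty$, can be made smooth in $\Omega$ with no change of boundary values and an arbitrarily small increase of $\|\nabla u\|_r$. We need a form of Stokes' formula that holds in every Jordan domain.

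\begin{lemma}\label{lem:stokes}
Let $v\in\A^{q^+}(\Omega)$ have bounded variation on $\partial\Omega$. If $v$ is smooth in $\Omega$, then almost every level set $\{v=t\}$ contains finitely many disjoint open crosscuts $\gamma_{t,j}$, running from $a_{t,j}$ to $b_{t,j}$, such that
\begin{equation}\label{eq:level}
\int_{\partial\Omega}w\dd v=\int_{\mathbb R}\sum_j\big[w(b_{t,j})-w(a_{t,j})\big]\dd t\qquad\text{for all }w\in C(\partial\Omega).
\end{equation}
Whether or not $v$ is smooth,
\begin{equation}\label{eq:stokes}
\Big|\int_{\partial\Omega}w\dd v\Big|\le\|\nabla w\|_{q^-}\|\nabla v\|_{q^+}\qquad\text{for all }w\in\A^{q^-}(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:level} we use only that $\nabla v\in\LL^2$, so by conformal invariance we may take $\Omega=\D$. Almost every $t$ is a regular value whose level set has finite length and meets $\partial\D$ in a finite set. The components of such a level set in $\D$ are closed curves or arcs ending in that finite set. Only finitely many have two distinct ends. These are the $\gamma_{t,j}$, oriented with $\{v>t\}$ on the left.

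The set $\{v>t\}$ has finite perimeter, and its oriented boundary is a cycle. Hence $\sum_j(\delta_{b_{t,j}}-\delta_{a_{t,j}})$ is the derivative along $\partial\D$ of the indicator of $\{v>t\}$. Integration in $t$ gives \eqref{eq:level}.

For smooth $w$, the coarea formula bounds the right side of \eqref{eq:level} in absolute value by $\int_\Omega|\nabla w||\nabla v|$. Smoothing both functions yields \eqref{eq:stokes}.
\end{proof}

The last lemma is a version of Moser's logarithmic estimate \cite{Mo}. We prove it because its constants must not depend on the bounds for the coefficient $c$.

\begin{lemma}\label{lem:decay}
Let $0<\kappa\le1$. Let $a$ be continuous on $[0,\infty)$, positive and piecewise smooth on $(0,\infty)$, with $\kappa\le ta'(t)/a(t)\le1/\kappa$. Let $w\ge0$ be a continuous $\W^{1,2}$-function on $\B(\zeta,r_0)$ such that
\[\operatorname{div}(c\nabla w)\ge0,\qquad c\,|\nabla w|=a(|\nabla w|),\]
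where $c$ is measurable and lies between two positive constants. Suppose that $0<\delta<r_0/2$ and that $w$ has a zero on each circle $|z-\zeta|=r$ with $\delta<r<r_0$. Then
\[\max_{|z-\zeta|\le\delta}w\le\frac C{r_0}\Big(\frac\delta{r_0}\Big)^\alpha\int_{\B(\zeta,r_0)}|\nabla w|,\]
where $C$ and $\alpha>0$ depend only on $\kappa$.
\end{lemma}
\begin{proof}
Write $B_r=\B(\zeta,r)$ and $m(r)=\max_{\overline B_r}w$. This maximum is attained on $\partial B_r$. Therefore $m(r)\le\int_{\partial B_r}|\nabla w|$ for almost every $r>\delta$, and $m(r_0/2)\le\frac2{r_0}\int|\nabla w|$. It suffices to prove $m(r)\le\vartheta\, m(4r)$ for $\delta\le r\le r_0/8$, with $\vartheta=\vartheta(\kappa)<1$.

For $\eps>0$, the function $W=m(4r)+\eps-w$ is a positive supersolution in $B_{4r}$. Take a cutoff $0\le\eta\le1$ supported in $B_{4r}$, with $\eta=1$ on $B_{2r}$ and $|\nabla\eta|\le1/r$. Put
\[N=1+\frac1\kappa,\qquad P=\frac{r|\nabla W|}W,\qquad Q=\frac{a(|\nabla W|)}{a(W/r)}.\]
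Testing with $\eta^N/a(W/r)$ gives
\[\kappa\int QP\eta^N\le N\int Q\eta^{N-1}.\]
The part of the right side where $P\eta\ge2N/\kappa$ is absorbed on the left. Elsewhere $Q\eta^{N-1}\le C$, because $Q\le\max\{1,P^{1/\kappa}\}$. Thus $\int QP\eta^N\le Cr^2$. Since $Q\ge1$ where $P\ge1$, we obtain $\int_{B_{2r}}|\nabla\log W|\le Cr$.

So $\log W$ oscillates by at most $C$ on some circle of radius between $r$ and $2r$. That circle contains a zero of $w$, whence $W\ge e^{-C}m(4r)$ on it. By the maximum principle, $m(r)\le(1-e^{-C})m(4r)+\eps$. Let $\eps\to0$.
\end{proof}

\section{Reflection and extension}
This section contains the easier implications of Theorem \ref{thm:main}. We write $\Psi(z)=1/\bar z$; this is an isometry of the sphere. The first proposition follows the arguments of \cite{IOZ,Zh}, and we include it to cover the endpoint exponents.

\begin{proposition}\label{prop:nec}
Condition {\rm(a)} implies {\rm(c)} and {\rm(d)}. If the map in {\rm(a)} has $K_f\in\LL^p(\X^*)$, then {\rm(b)} holds as well.
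\end{proposition}
\begin{proof}
The inverse $h=f^{-1}$ is continuous, and it has finite Dirichlet integral on bounded sets on either side of $\partial\D$. Hence $h\in\W^{1,2}_{\rm loc}(\C)$, so $|\Gamma|=0$ and $K_f\in\LL^1_{\rm loc}(\C)$.

Let $\nabla u\in\LL^{p^+}(\X^*)$. By \eqref{eq:comp1}, $u\circ h$ has finite Dirichlet integral on $\{1<|z|<2\}$. Extend it to a function $V$ on $2\D$ with $\|\nabla V\|_2\le C\|\nabla u\|_{p^+}$. By \eqref{eq:comp2} with exponent $1$, $V\circ f$ is a Sobolev function on the neighborhood $h(2\D)$ of $\overline\X$. It agrees with $u$ outside $\overline\X$, and \eqref{eq:comp2} with exponent $q$ bounds its gradient in $\LL^{q^-}(\X)$. This proves (c).

For (d), extend $u\circ h$ from $\D$ to a function which is constant outside $2\D$, and argue in the same way.

Finally, let $g=h\circ\Psi\circ f$ on $\overline\X$. It is a Sobolev map by \eqref{eq:comp2}. Preimages of null sets under $f$ are null, so the chain rule applies almost everywhere and gives $|Dg|^2\le K_f\cdot(K_f\circ g)\,|J_g|$. Thus the inequality in (b) holds with
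\[k=K_f^{1/2}\cdot\big[(K_f\circ g)^{1/2}|J_g|^{1/(2p)}\big].\]
The first factor is in $\LL^{2q}(\X)$. The second is in $\LL^{2p}(\X)$ by the area inequality. Hence $k\in\LL^s(\X)$.
\end{proof}

\begin{proposition}\label{prop:toe}
Each of {\rm(b)}, {\rm(c)} and {\rm(d)} implies {\rm(e)}.
\end{proposition}
\begin{proof}
Let $u$ and $v$ be as in (e). Under (b), take $u$ smooth in $\X^*$. Since $1/q^-=1/s+1/p^+$, the area inequality gives
\begin{equation}\label{eq:refl}
\|\nabla(u\circ g)\|_{\LL^{q^-}(\X)}\le\|k\|_s\|\nabla u\|_{p^+}.
\end{equation}
Now apply \eqref{eq:stokes} to $w=u\circ g$.

Under (c), let $U$ be the extension of $u$. It need not be continuous, so we regularize it. Cover $\overline\X$ by disks $B$ of radius $\eps$ centered on a square lattice of mesh $\eps/2$. Take a subordinate partition of unity with $|\nabla\chi_B|\le C/\eps$. If $B$ misses $\Gamma$, let $c_B$ be the mean value $U_B$. If $B$ meets $\Gamma$, then every concentric circle of radius between $\eps$ and $2\eps$ contains an arc of $\X^*$. By Fubini's theorem and the Poincar\'e inequality, one such arc contains a point $z_B$ with
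\[|u(z_B)-U_B|\le\frac C\eps\int_{2B}|\nabla U|.\]
In this case let $c_B=u(z_B)$.

For intersecting disks, $|c_B-c_{B'}|\le C\eps^{-1}\int_{5B}|\nabla U|$. Therefore $U_\eps=\sum c_B\chi_B$ satisfies $\|\nabla U_\eps\|_{\LL^{q^-}(\X)}\le C\|\nabla U\|_{q^-}$. Moreover, $U_\eps\to u$ uniformly on $\Gamma$. Apply \eqref{eq:stokes} to $U_\eps$ and let $\eps\to0$.

The case (d) is symmetric, because $\int_\Gamma u\dd v=-\int_\Gamma v\dd u$.
\end{proof}

\section{Matching finitely many points}

\subsection{Linked intervals}
Two open intervals $I=(a,b)$ and $J$ with four distinct endpoints are \emph{linked} if $J$ contains exactly one endpoint of $I$. Put
\[S(I,J)=\mathbf 1_J(a)-\mathbf 1_J(b).\]
Then $S(I,J)=-S(J,I)$. This number is $\pm1$ for linked intervals and $0$ otherwise. The decomposition into layers in the next proof is the one used by Gy\'arf\'as \cite{Gy} to color overlap graphs.

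\begin{lemma}\label{lem:signs}
Let $\mathcal I_1$ and $\mathcal I_2$ be finite families of intervals, with all endpoints distinct and with weights $m_I\ge0$. Suppose that no two intervals of the same family are linked. Then there are signs $\eps_I=\pm1$ such that
\[\sum_{I\in\mathcal I_1,\,J\in\mathcal I_2}\eps_I\eps_Jm_Im_JS(I,J)\ge\frac14\sum_{I\in\mathcal I_1,\,J\in\mathcal I_2}m_Im_J|S(I,J)|.\]
\end{lemma}
\begin{proof}
Join linked intervals by an edge of weight $m_Im_J$. The resulting graph is bipartite, and we may assume that it is connected. Let $I_0$ be the interval with the leftmost endpoint, and let $\mathcal L_k$ consist of the intervals at graph distance $k$ from $I_0$. Every edge joins consecutive layers.

Let $k\ge1$ and let $G$ be a component of $\bigcup_{J\in\mathcal L_k}J$. We claim that no $I\in\mathcal L_{k-1}$ has both endpoints in $G$. Suppose that one does, and take a shortest path $I_0,\dots,I_{k-1}=I$. The left endpoint of $I_0$ is not in $G$. So there is a last $j\le k-2$ for which $I_j$ has an endpoint outside $G$. Its other endpoint lies in $I_{j+1}\subset G$, and hence in some $J\in\mathcal L_k$ with $J\subset G$. Then $I_j$ and $J$ are linked, which contradicts $j\le k-2$.

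Choose a parity so that the edges between $\mathcal L_{k-1}$ and $\mathcal L_k$, with $k$ of that parity, carry at least half of the total weight. The layers $\mathcal L_k$ of that parity lie in one family. By antisymmetry we may assume that it is $\mathcal I_2$.

For each such $k$, give the components of $\bigcup_{J\in\mathcal L_k}J$ uniform random signs, all independent, and let each $J\in\mathcal L_k$ inherit the sign of its component. For $I=(a,b)\in\mathcal L_{k-1}$, the claim shows that
\[\sum_{J\in\mathcal L_k}\eps_Jm_JS(I,J)=\sigma\sum_{a\in J\in\mathcal L_k}m_J-\sigma'\sum_{b\in J\in\mathcal L_k}m_J\]
with independent signs $\sigma,\sigma'$. Let $\eps_I$ be the sign of this number, or $1$ if it vanishes. Its expected absolute value is the larger of the two sums, which is at least $\frac12\sum_{J\in\mathcal L_k}m_J|S(I,J)|$.

The sign $\eps_I$ is independent of the signs in $\mathcal L_{k-2}$, so the remaining edges contribute zero on average. Hence the expected total is at least a quarter of the weight.
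\end{proof}

\subsection{Quadratic differentials}
For a finite set $Z\subset\partial\D$, let $\mathcal Q(Z)$ be the space of meromorphic quadratic differentials $\Phi\,\mathrm dz^2$ on $\widehat\C$ which are real along $\partial\D$ and whose poles are simple and lie in $Z$. Put $\|\Phi\|=\int_\D|\Phi|$. We recall the trajectory structure of a nonzero $\Phi$; see \cite{St}.

Away from zeros and poles there are natural coordinates $x+iy=\int\sqrt\Phi\dd z$. The horizontal trajectories that end at a zero or at a point of $Z$ cut $\D$ into finitely many rectangles, whose vertical sides lie on $\partial\D$. The horizontal segments of these rectangles are crosscuts of $\D$. We call them \emph{horizontal leaves} and measure them by $\lambda_1=|\mathrm dy|$. \emph{Vertical leaves} and their measure $\lambda_2=|\mathrm dx|$ are defined likewise.

The metric $|\Phi|^{1/2}|\mathrm dz|$ has nonpositive curvature in $\D$. The circle $\partial\D$ consists of horizontal and vertical arcs, and its corners of angle $\pi/2$ are the poles. By the Gauss--Bonnet formula, a Jordan subdomain bounded by finitely many horizontal and vertical arcs has at least four corners of angle $\pi/2$. This has three consequences.
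\begin{enumerate}
\item[(L1)] A horizontal and a vertical trajectory in $\D$ meet at most once. Hence the pairs of leaves that meet have $\lambda_1\times\lambda_2$-measure $\|\Phi\|$.
\item[(L2)] Each of the two arcs of $\partial\D$ determined by a leaf contains at least two points of $Z$.
\item[(L3)] If a horizontal and a vertical leaf meet, then each of the four arcs between their endpoints contains a point of $Z$.
\end{enumerate}

\subsection{The uniform estimate}
Let $\Omega_1$ and $\Omega_2$ be bounded Jordan domains. Their boundaries are identified with one curve $\Gamma$ by sense-preserving homeomorphisms. Let $p_1,p_2\in[1,\infty]$, not both infinite, and let $1/s=1/(2p_1)+1/(2p_2)$. Assume that
\begin{equation}\label{eq:bil}
\Big|\int_\Gamma u_2\dd u_1\Big|\le\Lambda\|\nabla u_1\|_{p_1^+}\|\nabla u_2\|_{p_2^+}
\end{equation}
for all $u_j\in\A^{p_j^+}(\Omega_j)$ of bounded variation on $\Gamma$. We write $[t]_M=\min\{M,\max\{1,t\}\}$.

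\begin{proposition}\label{prop:finite}
Let $A\subset\Gamma$ be finite and contain the three normalizing points. There are normalized quasiconformal maps $f_j$ of $\Omega_j$ onto $\D$ with $f_1=f_2$ on $A$, a number $M>1$, and $\Phi\in\mathcal Q(f_1(A))$ with
\[\|\Phi\|\le2(5\Lambda)^s,\]
such that the following holds. If $p_j=\infty$, then $f_j$ is conformal. Otherwise, with $\omega_j=|\Phi(f_j)|J_{f_j}$, we have almost everywhere
\begin{equation}\label{eq:EL}
K_{f_j}=[\omega_j^{1/p_j}]_M,\qquad(-1)^{j-1}\Phi(f_j)\,\partial f_j\,\bar\partial f_j\ge0.
\end{equation}
In particular, $\int_{\Omega_j}K_{f_j}^{p_j}\le|\Omega_j|+2(5\Lambda)^s$, independently of $A$.
\end{proposition}

The second relation in \eqref{eq:EL} says that $f_1$ stretches most in the horizontal direction of $\Phi$. In natural coordinates,
\begin{equation}\label{eq:xy}
\begin{gathered}
\nabla(x\circ f_1)\perp\nabla(y\circ f_1),\\
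|\nabla(x\circ f_1)|^2=K_{f_1}\omega_1,\qquad|\nabla(y\circ f_1)|^2=\omega_1/K_{f_1}.
\end{gathered}
\end{equation}
For $f_2$ the roles of $x$ and $y$ are exchanged. These identities also hold when $f_j$ is conformal.

\begin{proof}
\emph{Step 1. The variational problem.}
Consider pairs of normalized $M$-quasiconformal maps which agree on $A$, with $f_j$ conformal if $p_j=\infty$. Such pairs exist for all large $M$. By compactness and Lemma \ref{lem:lsc}, one of them minimizes
\[\sum_{p_j<\infty}\frac1{p_j}\int_{\Omega_j}K_{f_j}^{p_j}.\]

Let $\phi_j\colon\D\to\Omega_j$ be the normalized conformal map, and let $\mu_j$ be the Beltrami coefficient of $F_j=f_j\circ\phi_j$. By the Ahlfors--Bers theorem \cite{AB}, the boundary values of a normalized self-map $F$ of $\D$ depend smoothly on its coefficient $\mu\in\LL^\infty$. If $\xi\in\partial\D\setminus\{1,i,-1\}$, then the derivative of $\arg F(\xi)$ in the direction $\nu$ is
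\[\re\int_\D\Phi_{F(\xi)}(F)\,(\partial F)^2\,\nu.\]
Here $\Phi_w\in\mathcal Q(\{1,i,-1,w\})$ depends only on $w$ and has a pole at $w$. In particular, the $\Phi_w$ are linearly independent.

The energy is convex and locally Lipschitz in the $\mu_j$. These range over the convex set $|\mu_j|\le\frac{M-1}{M+1}$, subject to finitely many smooth equations. Apply the Fritz John multiplier rule \cite[Theorem 6.1.1]{Cl}. It gives $t\ge0$ and $\Phi\in\mathcal Q(f_1(A))$, not both zero, with the following property. If $p_j<\infty$, then at almost every point $\mu_j$ minimizes
\[\mu\longmapsto\frac t{p_j}\Big(\frac{1+|\mu|}{1-|\mu|}\Big)^{p_j}|\phi_j'|^2+2(-1)^j\re\big[\Phi(F_j)(\partial F_j)^2\mu\big]\]
over $|\mu|\le\frac{M-1}{M+1}$. The same $\Phi$ occurs for both $j$ because $f_1=f_2$ on $A$. Minimizing in $\arg\mu$ gives the second relation in \eqref{eq:EL}. Minimizing in $|\mu|$ gives
\begin{equation}\label{eq:KKT}
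tK_{f_j}^{p_j}\le\omega_j\ \text{ where }K_{f_j}>1,\qquad tK_{f_j}^{p_j}\ge\omega_j\ \text{ where }K_{f_j}<M.
\end{equation}

If $\Phi=0$ for some $M$, then both maps are conformal and we are done. Otherwise scale the multipliers so that $\|\Phi\|=\int\omega_j=1$, and write $t=t_M$. We shall show that
\begin{equation}\label{eq:goal}
t_*:=\liminf_{M\to\infty}t_M\ge(5\Lambda)^{-s}.
\end{equation}
The proposition then follows by fixing a large $M$ and replacing $\Phi$ with $\Phi/t_M$.

\emph{Step 2. Test functions.}
Fix $M$, and cut $\Gamma$ at a point $o\in A$. Transport the horizontal leaves to $\Omega_1$ by $f_1^{-1}$ and the vertical leaves to $\Omega_2$ by $f_2^{-1}$. A leaf $\gamma$ in $\Omega_j$ cuts off a part $G_\gamma$ of $\overline\Omega_j$ that does not contain $o$. This part meets $\Gamma\setminus\{o\}$ in an interval $I_\gamma$.

The maps $f_1$ and $f_2$ take each component of $\Gamma\setminus A$ to the same arc. So by (L3), leaves which meet in $\D$ give linked intervals. By (L1),
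\[\iint|S(I_\gamma,I_{\gamma'})|\dd\lambda_1(\gamma)\dd\lambda_2(\gamma')\ge1.\]

Divide each rectangle into $N$ strips of leaves of equal width. The ends of the strips of one kind are arcs of $\Gamma$ with disjoint interiors. Hence only $O(N)$ pairs of strips of different kinds have ends that meet, and these pairs have total measure $O(1/N)$. On every other pair of strips, $S$ is constant. Choose one leaf in each strip, with all endpoints distinct, and weight it by the width of the strip. For large $N$, Lemma \ref{lem:signs} provides signs $\eps(\gamma)$, constant on each strip, such that
\[\iint\eps(\gamma)\eps(\gamma')S(I_\gamma,I_{\gamma'})\dd\lambda_1\dd\lambda_2\ge\frac15.\]

Define
\[u_j(z)=\int\eps(\gamma)\mathbf 1_{G_\gamma}(z)\dd\lambda_j(\gamma),\qquad z\in\overline\Omega_j.\]
The function $u_j\circ f_j^{-1}$ is Lipschitz for the metric $|\Phi|^{1/2}|\mathrm dz|$, so $u_j\in\A^2(\Omega_j)$. Also $u_j(o)=0$, and the variation of $u_j$ on $\Gamma$ is at most twice the mass of $\lambda_j$. Fubini's theorem gives
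\begin{equation}\label{eq:fifth}
\int_\Gamma u_2\dd u_1\ge\frac15.
\end{equation}

On each strip, up to an additive constant, $u_1=\pm y\circ f_1$ and $u_2=\pm x\circ f_2$. By \eqref{eq:xy}, $|\nabla u_j|^2=\omega_j/K_{f_j}$, and therefore $\|\nabla u_j\|_2\le1$. If $p_j<\infty$, then \eqref{eq:KKT} also gives
\begin{equation}\label{eq:split}
\|\nabla u_j\|_{\LL^{p_j^+}(\{K_{f_j}<M\})}\le t_M^{1/(2p_j)},\qquad\|\nabla u_j\|_{\LL^2(\{K_{f_j}=M\})}\le M^{-1/2}.
\end{equation}

\emph{Step 3. The limit $M\to\infty$.}
We claim that the $u_j$ are equicontinuous, and that the masses of the $\lambda_j$ stay bounded, as $M$ varies. Pull everything back to $\D$ by $\phi_j$. Let $\delta$ be so small that no disk of radius $\sqrt\delta$ contains two points of $\phi_j^{-1}(A)$.

Fix $z\in\overline\D$. For almost every $r$, the measure of the leaves that meet $\D\cap\partial\B(z,r)$ is at most the integral of $|\nabla(u_j\circ\phi_j)|$ over this arc. The Dirichlet integral is at most $1$, so for some $r\in(\delta,\sqrt\delta)$ this measure is at most $C(\log\frac1\delta)^{-1/2}$. By (L2), no leaf lies entirely in $\B(z,r)$. Hence the same bound holds for the measure of the leaves that meet $\B(z,\delta)$. This measure dominates the oscillation of $u_j\circ\phi_j$ there, which proves equicontinuity. A finite cover by such disks bounds the masses.

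To prove \eqref{eq:goal} we may assume $t_*<\infty$. Choose $M\to\infty$ so that $t_M\to t_*$ and the $u_j$ converge uniformly. The limits have bounded variation on $\Gamma$ and satisfy \eqref{eq:fifth}. By \eqref{eq:split} and weak compactness, they belong to $\A^{p_j^+}(\Omega_j)$ and obey $\|\nabla u_j\|_{p_j^+}\le t_*^{1/(2p_j)}$. For $p_j=\infty$ the right side is read as $1$. Now \eqref{eq:bil} yields $\frac15\le\Lambda t_*^{1/s}$, which is \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}
Necessity follows from \eqref{eq:comp1} and Dirichlet's principle. Conversely, assume \eqref{eq:trace}.

If $p=\infty$, a conformal map reduces the problem to $\Omega=\D$. A circle homeomorphism that increases $\E$ by at most a fixed factor is quasisymmetric and has a quasiconformal extension \cite{BA}. So let $p<\infty$.

Take $\Omega_1=\Omega$, $p_1=p$, $\Omega_2=\D$ and $p_2=\infty$. Identify the boundaries by $\varphi$, with normalizing points $\varphi(1),\varphi(i),\varphi(-1)$. Then \eqref{eq:bil} follows from \eqref{eq:trace} and \eqref{eq:stokes}, the latter applied in $\D$ with the harmonic extension of $u_1\circ\varphi$ as $v$.

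Apply Proposition \ref{prop:finite} to increasing finite sets $A_n$ with dense union. The second map is always the identity. We obtain quasiconformal maps $f_n\colon\Omega\to\D$ with $f_n=\varphi^{-1}$ on $A_n$, together with $M_n$ and $\Phi_n$. Both $\|\Phi_n\|$ and $\int K_{f_n}^p$ are bounded. The inverses $h_n=f_n^{-1}$ have bounded Dirichlet integrals, and $h_n\to\varphi$ uniformly on $\partial\D$.

\subsection{The case $p=1$}
Let $d(a,b)$ be the infimum of the lengths of the curves in $\overline\Omega$ from $a$ to $b$. It is lower semicontinuous by the Arzel\`a--Ascoli theorem. We have
\[\int_{\partial\D}\int_{\partial\D}\frac{d(h_n(\xi),h_n(\eta))^2}{|\xi-\eta|^2}\,|\mathrm d\xi||\mathrm d\eta|\le C\int_\D|Dh_n|^2.\]
To see this, pass to the upper half-plane, which changes neither side. Join $\xi$ and $\eta$ by two segments of slopes $\pm1$, bound $d$ by the integral of $|Dh_n|$ along them, and apply Hardy's inequality on each ray.

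By Fatou's lemma, the double integral is finite for $\varphi$. According to \cite[Theorem 1.1]{KOX}, this finiteness is equivalent to the existence of a homeomorphic extension $h\colon\overline\D\to\overline\Omega$ of $\varphi$ in $\W^{1,2}(\D)$. By \cite{IKO}, such an $h$ can be replaced by a $\W^{1,2}$-diffeomorphism of $\D$ onto $\Omega$ with the same continuous boundary values. Its inverse $f$ satisfies $\int K_f=\int|Dh|^2<\infty$.

\subsection{The case $1<p<\infty$}
By the Courant--Lebesgue lemma, the homeomorphisms $h_n$ are equicontinuous on $\overline\D$. Pass to a subsequence so that $h_n\to h$ uniformly and $\Phi_n\to\Phi$ locally uniformly in $\D$. As a uniform limit of homeomorphisms, $h\colon\overline\D\to\overline\Omega$ is onto and has connected fibers. It equals $\varphi$ on $\partial\D$.

It suffices to prove that $h$ is injective. Then $f_n\to h^{-1}$ uniformly, and Lemma \ref{lem:lsc} completes the proof.

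Where $K_{f_n}>1$, \eqref{eq:EL} gives $K_{f_n}/J_{f_n}\le|\Phi_n(f_n)|$. Thus $|Dh_n|^2\le|\Phi_n|$ wherever $\bar\partial h_n\ne0$. If $\Phi\equiv0$, it follows that $h$ is holomorphic, and hence injective by the argument principle.

Now let $\Phi\not\equiv0$, and suppose that some fiber $h^{-1}(\zeta)$ is a nondegenerate continuum. We shall construct subsolutions that contradict Lemma \ref{lem:decay}.

\subsubsection{Choice of a leaf}
The fiber has at most one point on $\partial\D$. So it contains a nondegenerate continuum $E$ in the interior of a small natural coordinate square of $\Phi$, compactly contained in $\D$. One of the coordinates $x,y$, call it $\tau$, is not constant on $E$. Choose $z_1,z_2\in E$ with $|\tau(z_1)-\tau(z_2)|=4\eps>0$.

For large $n$, natural coordinates of $\Phi_n$ near this square are close to those of $\Phi$. Let $\tau_n$ correspond to $\tau$. From now on, a leaf means a leaf of $\Phi_n$ of the kind along which $\tau_n$ is constant. By (L1), distinct level segments of a coordinate square lie on distinct trajectories. So there is a family $\mathcal F_n$ of leaves, of measure $\eps$, such that each $\ell\in\mathcal F_n$
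\begin{itemize}
\item separates $z_1$ from $z_2$, and hence meets $E$;
\item is separated from each of $z_1,z_2$ by leaves of measure at least $\eps$.
\end{itemize}

If $\zeta\in\Omega$, choose any $\ell_n\in\mathcal F_n$ and either component $G_n$ of $\D\setminus\ell_n$. Fix $r_0$ with $\B(\zeta,r_0)\Subset\Omega$.

If $\zeta=\varphi(\xi)\in\partial\Omega$, put $d_0=\operatorname{dist}(E,\partial\D)$. Suppose that every leaf of $\mathcal F_n$ meets $\B(\xi,\varrho)$, where $\varrho<d_0$. Then $\int_{\D\cap\partial\B(\xi,r)}|\Phi_n|^{1/2}\ge\eps$ for $\varrho<r<d_0$. The Schwarz inequality gives
\[\eps^2\log(d_0/\varrho)\le\pi\|\Phi_n\|.\]
Hence, for a small $\varrho$ independent of $n$, some $\ell_n\in\mathcal F_n$ misses $\B(\xi,\varrho)$. Let $G_n$ be the component of $\D\setminus\ell_n$ that misses this disk. Since $f_n\to\varphi^{-1}$ uniformly on $\partial\Omega$, we can fix $r_0$ so that $f_n(\partial\Omega\cap\B(\zeta,r_0))\subset\B(\xi,\varrho)$ for all large $n$.

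\subsubsection{The subsolution}
For $z\in G_n$, let $W_n(z)$ be the measure of the leaves that separate $z$ from $\ell_n$. Put $W_n=0$ elsewhere in $\D$. This function is $1$-Lipschitz for the metric $|\Phi_n|^{1/2}|\mathrm dz|$. The leaves through any coordinate square are nested. So in such a square $W_n$ is zero or has one of the forms
\[|\tau_n-c_1|+c_2,\qquad\max\{0,\pm(\tau_n-c_1)\}.\]
Let $w_n=W_n\circ f_n$ in $\Omega$, and $w_n=0$ outside. By the choice of $r_0$, $w_n$ vanishes near every point of $\partial\Omega\cap\B(\zeta,r_0)$.

Put $c=1/K_{f_n}$ if $\tau=x$ and $c=K_{f_n}$ if $\tau=y$, with $c=1$ outside $\Omega$. By \eqref{eq:xy}, $c\nabla(\tau_n\circ f_n)$ is the gradient of the other coordinate turned by a right angle, so it is divergence free. Thus $w_n$ is locally a maximum of solutions, except at finitely many points. Points are removable, since $1/M_n\le c\le M_n$ and $w_n\in\W^{1,2}$. Therefore
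\[\operatorname{div}(c\nabla w_n)\ge0\quad\text{in }\B(\zeta,r_0).\]

By \eqref{eq:EL} and \eqref{eq:xy},
\[K_{f_n}=\big[|\nabla(x\circ f_n)|^{2/(p+1)}\big]_{M_n}=\big[|\nabla(y\circ f_n)|^{2/(p-1)}\big]_{M_n}.\]
Hence $c|\nabla w_n|=a(|\nabla w_n|)$, where
\[a(t)=t\big/[t^{2/(p+1)}]_{M_n}\quad\text{if }\tau=x,\qquad a(t)=t\,[t^{2/(p-1)}]_{M_n}\quad\text{if }\tau=y.\]
Both functions satisfy the hypothesis of Lemma \ref{lem:decay} with $\kappa=\frac{p-1}{p+1}$, whatever the value of $M_n$. Moreover,
\[\int_\Omega|\nabla w_n|\le\|\Phi_n\|^{1/2}\Big(\int_\Omega K_{f_n}\Big)^{1/2}\le C.\]

Choose $\delta_n\to0$ with $h_n(E)\subset\B(\zeta,\delta_n)$. The crosscut $h_n(\ell_n)$ meets this disk and ends outside $\B(\zeta,r_0)$, and $w_n$ vanishes on it. Lemma \ref{lem:decay} now shows that $w_n\to0$ uniformly on $\B(\zeta,\delta_n)$. But one of the points $z_1,z_2$ lies in $G_n$, and at that point $w_n\circ h_n=W_n\ge\eps$. This contradiction proves that $h$ is injective. \qed

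\section{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:nec} and \ref{prop:toe}, it remains to show that (e) produces a map as in (a) with $K_f\in\LL^p(\X^*)$.

Assume that $0\in\X$. Put $\Omega_1=\X$, $p_1=q$, $\Omega_2=\Psi(\X^*)$ and $p_2=p$. Identify $\partial\Omega_2$ with $\Gamma$ by $\Psi$, which preserves the orientation of the curve. Then (e) becomes \eqref{eq:bil}.

\subsection{A common parametrization}
Apply Proposition \ref{prop:finite} to increasing finite sets $A_n$ with dense union in $\Gamma$. We get maps $f_{j,n}$ with $\|K_{f_{j,n}}\|_{p_j}\le L$, where $L$ does not depend on $n$. By \eqref{eq:comp1}, the parametrization $\varphi=\varphi_{j,n}:=f_{j,n}^{-1}|_{\partial\D}$ satisfies
\begin{equation}\label{eq:both}
\E(u\circ\varphi)\le L\|\nabla u\|^2_{p_j^+}\qquad\text{for all }u\in\A^{p_j^+}(\Omega_j).
\end{equation}
For $j=1$, taking the coordinate functions as $u$ bounds $\E(\varphi)$. By Lemma \ref{lem:courant}, a subsequence of $\varphi_{1,n}$ converges uniformly. Since $f_{1,n}=f_{2,n}$ on $A_n$, the corresponding $\varphi_{2,n}$ have the same limit.

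Consequently, the set of normalized monotone parametrizations that satisfy \eqref{eq:both} for both $j=1$ and $j=2$ is nonempty. It is compact by Lemma \ref{lem:courant}. Let $\varphi$ minimize $\E(\varphi)$ in this set.

We show that $\varphi$ is injective by a slit argument of the kind used in the Plateau problem. Suppose that $\varphi\equiv\zeta$ on a nondegenerate closed arc $I$. Let $\Sigma$ map $\D$ conformally onto $\D\setminus[0,1)$, so that $I$ corresponds to the two sides of the slit. Then $\tilde\varphi=\varphi\circ\Sigma^{-1}$ is a well-defined monotone parametrization on $\partial\D$.

Let $u\in C(\Gamma)$ with $\E(u\circ\varphi)<\infty$, and let $H$ be the harmonic extension of $u\circ\varphi$. The function $H\circ\Sigma^{-1}$ is continuous across the slit. Hence it lies in $\W^{1,2}(\D)$ and has the same Dirichlet integral as $H$. Thus
\[\E(u\circ\tilde\varphi)\le\E(u\circ\varphi),\]
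with equality only if $H\circ\Sigma^{-1}$ is harmonic in $\D$.

After a M\"obius normalization, $\tilde\varphi$ therefore belongs to our set, and minimality forces $\E(\tilde\varphi)=\E(\varphi)$. So the harmonic extension $\tilde H$ of $\tilde\varphi$ equals $\zeta$ on $[0,1)$, and by analyticity on $(-1,1)$. The reflection principle gives
\[\tilde H(\bar z)-\zeta=-(\tilde H(z)-\zeta).\]
Since $\tilde\varphi(\pm1)=\zeta$ and $\tilde\varphi$ is monotone, it equals $\zeta$ on one half of the circle. By the symmetry it equals $\zeta$ on the other half too, which is absurd. Hence $\varphi$ is a homeomorphism.

\subsection{Gluing}
By \eqref{eq:both} and Theorem \ref{thm:trace}, $\varphi$ extends to homeomorphisms $h_j\colon\overline\D\to\overline\Omega_j$ whose inverses have distortion in $\LL^{p_j}(\Omega_j)$. We may assume $h_2(0)=0$, after precomposing with a diffeomorphism that is the identity near $\partial\D$. Define
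\[h=h_1\ \text{ on }\overline\D,\qquad h=\Psi\circ h_2\circ\Psi\ \text{ on }\C\setminus\D.\]

This is a homeomorphism of $\C$. By Lemma \ref{lem:inverse}, on each side of $\partial\D$ it has finite distortion, and finite Dirichlet integral on bounded sets. Being continuous, it belongs to $\W^{1,2}_{\rm loc}(\C)$ and has finite distortion in $\C$. By Lemma \ref{lem:inverse} again, $f=h^{-1}$ has finite distortion in all of $\C$. It takes $\X$ onto $\D$, with $K_f\in\LL^q(\X)$ and $K_f\in\LL^p(\X^*)$. \qed

\section{Proof of Theorem \ref{thm:cusp}}
We use polar coordinates $z=re^{i\vartheta}$, $0<\vartheta<2\pi$.

\subsection{The nonexistence part}
We show that (e) forces \eqref{eq:cusp}. Choose $\eta_1,\eta_2\in C_0^\infty(1,2)$ with $\int\eta_1\dd\eta_2=1$. Choose a smooth $\chi(\vartheta)$ equal to $1$ for $\vartheta\le\pi/2$ and to $0$ for $\vartheta\ge3\pi/2$. With $r_n=2^{-n}$, consider finite sums over large $n$,
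\[u=\sum a_n\eta_1(r/r_n)\ \text{ on }\overline{\X^*},\qquad v=\chi(\vartheta)\sum b_n\eta_2(r/r_n)\ \text{ on }\overline\X,\]
where $a_n,b_n\ge0$. Only the upper side of the cusp contributes to $\int_\Gamma u\dd v$. So (e) gives
\[\sum a_nb_n\le C\,\big\|a_nr_n^{-1}(r_n\psi(2r_n))^{1/p^+}\big\|_{\ell^{p^+}}\big\|b_nr_n^{2/q^+-1}\big\|_{\ell^{q^+}}.\]
By the converse of H\"older's inequality, the sequence $r_n^{2-2/q^+}(r_n\psi(2r_n))^{-1/p^+}$ lies in $\ell^s$. This says that
\[\sum r_n^2\big(r_n/\psi(2r_n)\big)^\theta<\infty.\]
Since $\psi\ge\psi(2r_n)$ on $[2r_n,4r_n]$, condition \eqref{eq:cusp} follows.

\subsection{The existence part}
Assume \eqref{eq:cusp} and fix a small $r_0$. For $r\le r_0$, let $x(r)+i\psi(x(r))=re^{i\alpha(r)}$ be the point of modulus $r$ on the upper side of the cusp. The function $x(r)$ is bi-Lipschitz, and $|\alpha'|\le C/r$. On $\overline\X\cap\B(0,r_0)$ put
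\[g(re^{i\vartheta})=x(r)+i\,\psi(x(r))\,\frac{\pi-\vartheta}{\pi-\alpha(r)},\qquad g(0)=0.\]
This map is injective, fixes the points of $\Gamma$, and takes values in $\overline{\X^*}$. We have $|Dg|\le C$, and $|J_g|$ is comparable to $\psi(x(r))/r$. So the inequality in (b) holds with $k=C(r/\psi(x(r)))^{1/p^+}$, and $k\in\LL^s$ by \eqref{eq:cusp}.

Let $u\in\A^{p^+}(\X^*)$ be smooth in $\X^*$. Choose $r_1<r_0/2$ so small that the Lipschitz domain $Y=\X^*\setminus\overline{\B(0,r_1)}$ contains $g(\X\cap\{r_0/2<r<r_0\})$. Subtract from $u$ its mean over $Y$. Local reflections extend $u|_Y$ to a continuous function $U$ with $\|U\|_{\W^{1,p^+}(\widehat\C)}\le C\|\nabla u\|_{p^+}$.

Take a cutoff $\eta$ supported in $\B(0,r_0)$ and equal to $1$ on $\B(0,r_0/2)$. The function
\[w=\eta\,(u\circ g)+(1-\eta)U\]
is continuous on $\overline\X$ and equals $u$ on $\Gamma$. Where $\nabla\eta\ne0$, we have $u\circ g=U\circ g$ and $|J_g|$ is bounded below. Together with the local form of \eqref{eq:refl}, this gives $\|\nabla w\|_{\LL^{q^-}(\X)}\le C\|\nabla u\|_{p^+}$. Now \eqref{eq:stokes} yields (e), and Theorem \ref{thm:main} applies. \qed

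\section{Proof of Theorem \ref{thm:one}}
Here $p=q=s=1$. If $\X$ is an $\LL^1$-quasidisk, then the reflection in (b) has $|Dg|\in\LL^1(\X)$. For almost every chord, $d^*(\gamma)\le\ell(g(\gamma))\le\int_\gamma|Dg|$. Hence
\[\int d^*(\gamma)\dd\gamma\le2\int_\X|Dg|<\infty.\]

For the converse we verify (e). Let $u$ and $v$ be as there, with $|\nabla u|\le1$, $|\nabla v|\le1$ and $u$ smooth in $\X^*$.

We first prove an inequality of Crofton type: for $z_1,z_2\in\X$, the difference $|v(z_1)-v(z_2)|$ is at most the measure of the chords that separate $z_1$ from $z_2$. Let $G$ be a Jordan domain containing both points, and $L$ a line missing them. Let $N_G(L)$ be the least number of intersections of $L$ with a polygonal path from $z_1$ to $z_2$ in $G$. A path that meets a chord twice can be shortcut along it, so $N_G(L)$ is the number of separating chords of $G$ on $L$.

If $G\Subset\X$ is a polygon, then the shortest path from $z_1$ to $z_2$ in $\overline G$ meets almost every chord of $G$ at most once, and transversally. Its length, and hence $|v(z_1)-v(z_2)|$, is therefore at most the integral of $N_G$ over the horizontal and vertical lines. As $G$ increases to $\X$, the integrable functions $N_G$ decrease to $N_\X$. The inequality follows by dominated convergence.

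Next let $a,b\in\Gamma$ be distinct. Cut off small neighborhoods of $a$ and $b$ in $\overline\X$ by short circular crosscuts, and take $z_1$ on one of them and $z_2$ on the other. A chord that separates $z_1$ from $z_2$, and whose closure misses both closed crosscuts, has endpoints linked with $a,b$. The measure of the chords whose closures meet the crosscuts tends to zero with their lengths. In the limit,
\[|v(a)-v(b)|\le\text{the measure of the chords with endpoints linked with }a,b.\]

Finally, apply \eqref{eq:level} to the level arcs $\gamma_{t,j}$ of $u$ in $\X^*$. Let $N(t,\gamma)$ count those whose endpoints are linked with the endpoints of the chord $\gamma$. Then
\[\Big|\int_\Gamma v\dd u\Big|\le\int_{\mathbb R}\sum_j|v(b_{t,j})-v(a_{t,j})|\dd t\le\int\!\!\int_{\mathbb R}N(t,\gamma)\dd t\dd\gamma.\]
A crosscut $\gamma^*$ of $\X^*$ that joins the endpoints of $\gamma$ must meet each of these $N(t,\gamma)$ disjoint arcs. So $u$ takes the value $t$ at least $N(t,\gamma)$ times on $\gamma^*$, and $\int N(t,\gamma)\dd t\le\ell(\gamma^*)$. Taking the infimum over $\gamma^*$, we obtain (e) with $\Lambda=\int d^*(\gamma)\dd\gamma$. \qed

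\end{document}
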